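# Maximal energy densities in collisions of any number of double sine-Gordon kinks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically collisions of $N$ kinks of the double sine-Gordon model. At small and at large values of the model parameter we find the largest attainable energy density, and initial positions that produce it, for any $N$ and any distinct velocities, with a rigorous error estimate. In particular, we prove the $N^2$ law conjectured for the sine-Gordon model. For all values of the parameter we obtain an upper bound on the density, and closed-form asymptotics for fast collisions of two and three kinks.

## I. Introduction

Kinks are the simplest topological defects, and their collisions are a basic example of nonlinear field dynamics in $(1+1)$ dimensions [1,2]. In a non-integrable model a kink and an antikink may separate after the impact or form a bound state, a bion. In the double sine-Gordon (DSG) model the outcome depends on the velocity and on the model parameter $R$. Simulations have revealed resonances [3,4], escaping oscillons [5], production of new kink pairs [6], and sensitivity to the wobbling of the kinks [7].

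Several analytical methods are also available. Near the sine-Gordon (sG) model one can use soliton perturbation theory, with a Green's function built from squared eigenfunctions [8–10]. For fast kinks one can expand in the inverse Lorentz factor, as Amin, Lim and Yang did to find the phase shift [11]. We use both ideas below.

A simultaneous collision of several kinks concentrates their energy in a small region. Saadatmand, Dmitriev and Kevrekidis [12] found that $N$ slow sG kinks can produce the energy density $2N^2$ for even $N$ and $2(N^2+1)$ for odd $N$. They used explicit solutions for $N\le3$ and simulations for $4\le N\le7$, and posed the proof as an open problem. Later numerical work treated the separate parts of the energy [13], the $\varphi^4$ and $\varphi^6$ models [14,15], and two-kink collisions in the complex sG model [16]. Gani, Moradi Marjaneh and Saadatmand [17] computed the $R$-dependence of the maximal densities for two and three DSG kinks with fixed initial data. They left the densities for four kinks open, because these are very sensitive to the initial positions.

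The closest exact results concern integrable equations. Slunyaev and Pelinovsky [18] showed that the amplitudes of suitably phased modified Korteweg–de Vries solitons add up. Wright [19] proved a sharp bound on one light-cone derivative of finite-gap sG solutions. The inequality $|\psi_\xi|\le2A$ in Sect. III A is the soliton counterpart of these results, and we do not claim it as new. The energy density, however, involves both light-cone derivatives and the potential at the same point, and the DSG model is not integrable.

Here we maximize the energy densities over all initial positions of any number of DSG kinks, at small and at large $R$. We also obtain two results that hold for every $R$. No simulations are used.

The paper has the following structure. Section II fixes the notation. In Sect. III we state and prove the results. In Sect. IV we compare them with earlier numerical data and list what remains open.

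## II. Double sine-Gordon model

We use the parameterization of Refs. [3,17],

$$\mathcal L=\tfrac12\phi_t^2-\tfrac12\phi_x^2-V(\phi),\qquad V(\phi)=\tanh^2\!R\,(1-\cos\phi)+\frac{4}{\cosh^2R}\Big(1+\cos\frac\phi2\Big).\tag{1}$$

In the coordinates $\xi=(x+t)/2$, $\eta=(x-t)/2$ we have $\partial_\xi=\partial_x+\partial_t$ and $\partial_\eta=\partial_x-\partial_t$, and the equation of motion is

$$\phi_{\xi\eta}=V'(\phi).\tag{2}$$

Note that $|V''|\le1$. Hence smooth solutions exist for all times, and $V\ge0$ implies $V'^2\le2V$.

The static kink consists of two subkinks at $x=\pm R$:

$$\phi_{\rm k}(x)=4\arctan\frac{\sinh x}{\cosh R}=4\arctan e^{x+R}+4\arctan e^{x-R}-2\pi .\tag{3}$$

It satisfies $\phi_{\rm k}'^2=2V(\phi_{\rm k})$ and has the mass $M_{\rm K}=16(1+2R/\sinh2R)$. The kinetic, gradient, potential and total energy densities are

$$k=\tfrac12\phi_t^2,\qquad u=\tfrac12\phi_x^2,\qquad p=V(\phi),\qquad \varepsilon=k+u+p=\tfrac14(\phi_\xi^2+\phi_\eta^2)+V(\phi).\tag{4}$$

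The height of the potential barrier is

$$p_R=\max V=\begin{cases}8/\cosh^2R,& R\le\operatorname{arsinh}1,\\ 2\coth^2R,& R\ge\operatorname{arsinh}1.\end{cases}\tag{5}$$

The field of any well separated kink passes over the barrier. So the maximal potential energy density is exactly $p_R$ for any number of kinks, which explains the coincidence noticed in Ref. [17]. It remains to study $k$, $u$ and $\varepsilon$.

## III. Multi-kink scattering

Fix velocities $1>v_1>\dots>v_N>-1$ and put

$$\gamma_j=\frac1{\sqrt{1-v_j^2}},\qquad \lambda_j=\gamma_j(1-v_j),\qquad a_{jl}=\Big(\frac{\lambda_j-\lambda_l}{\lambda_j+\lambda_l}\Big)^2 .$$

As in Ref. [17], the values of $\phi$ and $\phi_t$ at $t=0$ are taken from the superposition

$$\Phi=-2\pi+\sum_{j=1}^Nq_j\,[\phi_{\rm k}(y_j)+2\pi],\qquad y_j=\gamma_j(x-x_j-v_jt),\qquad q_j=\pm1 .\tag{6}$$

The kinks may be placed in any order, provided that

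$$|x_j-x_l|\ge L+2R\quad(j\ne l),\qquad L\ge1 .\tag{7}$$

Let $\varepsilon_{\max}^{(N)}$, $k_{\max}^{(N)}$ and $u_{\max}^{(N)}$ be the suprema of the densities over all $x$, all $0\le t\le T$, all charges $q_j$, and all positions obeying (7). Define

$$\Gamma=\sum_j\gamma_j,\qquad \Pi=\sum_j\gamma_jv_j,\qquad \chi_N=\frac{1-(-1)^N}2,\qquad d=R^2e^{-R}+e^{-L}.\tag{8}$$

If $d$ is small, then $R$ is either small or large. We put $\nu=1$ in the first case and $\nu=2$ in the second. An asterisk on $v$ or $\gamma$ refers to the kink with the smallest $|v_j|$.

**Main result.** *There are constants $c,C>0$, depending only on $N$ and the velocities, such that for*

$$C(L+R)\le T\le c\,d^{-1/13}\tag{9}$$

*the maximal energy density is*

$$\boxed{\ \varepsilon_{\max}^{(N)}=p_R\,\big(\Gamma^2+\Pi^2+\chi_N\big)+O(T^8d).\ }\tag{10}$$

*For even $N$, with the same error,*

$$k_{\max}^{(N)}=p_R\Gamma^2,\qquad p_R(\Gamma-\gamma_*)^2\le u_{\max}^{(N)}\le p_R(\Gamma-\gamma_*+\gamma_*|v_*|)^2 .\tag{11}$$

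*For odd $N$ the roles of $k$ and $u$ are interchanged. The value (10) is reached, within the error, at $x=0$, $t=t_0$ for the charges $q_j=(-1)^{j-1}$ and the positions*

$$x_j=-v_jt_0+\frac1{\gamma_j}\Big[(\nu-1)\ln(2\cosh R)+\frac12\sum_{l>j}\ln a_{jl}+\Big(\frac12-\nu\Big)\sum_{l<j}\ln a_{jl}\Big],\tag{12}$$

*where $t_0$ is any time with $C(L+R)\le t_0\le T$.*

The error is $O(d^{5/13})$ throughout the range (9). If $L$ is chosen so that the two terms of $d$ are comparable, the collision (12) needs only a time of order $\ln(1/d)$. The allowed times are then much longer than the collision itself.

The proof occupies Sects. III A–III C. There $c$, $C$ and the constants in $O(\cdot)$ may change from line to line, but never depend on $R$, $L$, $T$ or the positions.

### A. Collisions of sine-Gordon kinks

The $n$-soliton solution of $\psi_{\xi\eta}=\sin\psi$ with distinct parameters $\lambda_j>0$ is [20]

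$$\psi=4\arg\tau,\qquad \tau=\sum_{X\subset\{1,\dots,n\}}\ \prod_{j\in X}(ie_j)\prod_{\substack{j<l\\ j,l\in X}}a_{jl},\qquad e_j=c_je^{\theta_j},\tag{13}$$

where $\theta_j=\lambda_j\xi+\eta/\lambda_j=\gamma_j(x-v_jt)$ and the $c_j$ are real and nonzero. We need two classical facts about it, see, *e.g.*, Ref. [21].

First, for any numbering of the $\lambda_j$, the function $\psi$ coincides modulo $2\pi$ with the last member of a real Bäcklund chain $\psi_0=0,\psi_1,\dots,\psi_n$:

$$\partial_\xi\beta_j=\lambda_j\sin\alpha_j,\qquad \partial_\eta\alpha_j=\frac{\sin\beta_j}{\lambda_j},\qquad \alpha_j=\frac{\psi_j+\psi_{j-1}}2,\quad \beta_j=\frac{\psi_j-\psi_{j-1}}2 .\tag{14}$$

Second, up to a nonzero real factor, $\tau$ is the Wronskian with respect to $\xi$ of the functions

$$f_j=e^{-\theta_j/2}+ib_je^{\theta_j/2},\qquad\text{where}\quad c_j=b_j\prod_{l\ne j}\frac{\lambda_l+\lambda_j}{\lambda_l-\lambda_j}.\tag{15}$$

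*Upper bounds.* Put $A=\sum\lambda_j=\Gamma-\Pi$ and $B=\sum\lambda_j^{-1}=\Gamma+\Pi$. Summing along the chain, with $\psi=\psi_n$, gives

$$\frac{\psi_\xi}2=\sum_j\lambda_j\sin\alpha_j,\qquad \frac{\psi_\eta}2=\sum_j\frac{(-1)^{n-j}}{\lambda_j}\sin\beta_j,\qquad \frac\psi2=\sum_j\beta_j=\sum_j(-1)^{n-j}\alpha_j .\tag{16}$$

Thus $|\psi_\xi|\le2A$ and $|\psi_\eta|\le2B$. The sG energy density

$$\varepsilon_{\rm sG}=\tfrac14(\psi_\xi^2+\psi_\eta^2)+2\sin^2(\psi/2)$$

is therefore at most $A^2+B^2+2$.

For even $n$ the three terms cannot all be maximal together. In this case subtracting $\pi/2$ from every $\alpha_j$ and $\beta_j$ changes the last two sums in (16) by multiples of $\pi$. Hence $|\sin(\psi/2)|$ is bounded both by $\sum|\cos\alpha_j|$ and by $\sum|\cos\beta_j|$. Applying the Cauchy–Schwarz inequality twice, we get

$$\frac{\psi_\xi^2}4\le A\sum_j\lambda_j\sin^2\alpha_j=A^2-A\sum_j\lambda_j\cos^2\alpha_j\le A^2-\frac AB\sin^2\frac\psi2 .$$

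In the same way $\psi_\eta^2/4\le B^2-(B/A)\sin^2(\psi/2)$. Since $A/B+B/A\ge2$, the two losses together compensate the potential term. For every $n$, therefore,

$$\varepsilon_{\rm sG}\le A^2+B^2+2\chi_n=2(\Gamma^2+\Pi^2+\chi_n).\tag{17}$$

By (16), the $j$-th soliton contributes at most $\lambda_j+\lambda_j^{-1}=2\gamma_j$ to $|\psi_t|$ and to $|\psi_x|$, so both are at most $2\Gamma$. Now put the slowest soliton first in the chain. Since $\alpha_1=\beta_1$, it contributes only $(\lambda_1-\lambda_1^{-1})\sin\alpha_1$ to $\psi_x$ for even $n$, and to $\psi_t$ for odd $n$. That derivative is thus bounded by $2(\Gamma-\gamma_*+\gamma_*|v_*|)$.

*Sharpness.* Take all $b_j=1$. At the origin

$$\partial_\xi^mf_j=(\lambda_j/2)^m\omega_m,\qquad \partial_\eta\partial_\xi^m f_j=\tfrac14(\lambda_j/2)^{m-1}\omega_{m-1},\qquad \omega_m=(-1)^m+i .$$

The Wronskian $W$ is then a Vandermonde determinant times $\omega_0\cdots\omega_{n-1}$, so $\psi\equiv n\pi\pmod{2\pi}$. Only differentiation of the last row contributes to $W_\xi$, and only differentiation of the first row contributes to $W_\eta$. Raising the highest power in a Vandermonde determinant by one multiplies it by the sum of the variables. Lowering the lowest power by one multiplies it by the sum of their inverses. Hence

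$$\frac{W_\xi}W=\frac{\omega_n}{\omega_{n-1}}\frac A2=(-1)^{n-1}\frac{iA}2,\qquad \frac{W_\eta}W=\frac{\omega_{-1}}{\omega_0}\frac B2=\frac{iB}2 .$$

So $\psi_\xi=2(-1)^{n-1}A$ and $\psi_\eta=2B$, and (17) is an equality. Moreover, $|\psi_t|=2\Gamma$ for even $n$ and $|\psi_x|=2\Gamma$ for odd $n$. By (15), for $\lambda_1<\dots<\lambda_n$ this happens at a point where

$$e_j=(-1)^{j-1}\prod_{l\ne j}a_{jl}^{-1/2}.\tag{18}$$

*A lower bound for $|\tau|$.* We shall also need the estimate

$$|\tau|\ge c\prod_j(1+|e_j|),\tag{19}$$

with $c>0$ depending only on the $\lambda_j$. By Cauchy's determinant formula, $\tau=\det(1+i\,{\rm diag}(e_j)\,\mathcal C)$, where the matrix $\mathcal C_{jl}=2\sqrt{\lambda_j\lambda_l}/(\lambda_j+\lambda_l)$ is positive definite. Put $e_j=\tan s_j$. Then

$$\tau\prod_j\cos s_j=\det\big[{\rm diag}(\cos s_j)+i\,{\rm diag}(\sin s_j)\,\mathcal C\big].$$

A null vector $\zeta\ne0$ of the last matrix would satisfy ${\rm Re}\,[\bar\zeta_j(\mathcal C\zeta)_j]=0$ for every $j$, contradicting positivity. So the determinant has no zeros on the compact set $|s_j|\le\pi/2$, and (19) follows.

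### B. Perturbations of a multi-soliton solution

Gronwall's inequality controls a perturbation only up to a factor $e^{CT}$. That is not enough here, because the kinks need a time of order $L+R$ to meet. We prove a polynomial bound that is uniform in the soliton positions. Write $\|f\|=\sup_x(|f|+|f_\xi|+|f_\eta|)$.

**Stability estimate.** *Let $\psi^{\rm s}$ be a solution (13) such that no interval of length $\ell$ contains more than two of the numbers $\ln\lambda_j$. Suppose that $\|\psi-\psi^{\rm s}\|\le\delta$ at $t=0$, and that $|\psi_{\xi\eta}-\sin\psi|\le\delta$ for $0\le t\le T$, where $T\ge1$. If $T^{13}\delta\le c$, then*

$$\|\psi-\psi^{\rm s}\|\le CT^8\delta,\qquad 0\le t\le T,\tag{20}$$

*where $c$ and $C$ depend only on $n$ and $\ell$.*

*The Riemann function.* Let $\sigma_1,\sigma_3$ be Pauli matrices, $J=\sigma_1\sigma_3$, and $S(\alpha)=\sigma_3\cos\alpha+\sigma_1\sin\alpha$. The sG equation is the compatibility condition of the system [22]

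$$\Psi_\xi=\tfrac12(z\sigma_3+\psi^{\rm s}_\xi J)\Psi,\qquad \Psi_\eta=\frac1{2z}S(\psi^{\rm s})\Psi .\tag{21}$$

Take the solution equal to the unit matrix at a point $(\xi',\eta')$. It is analytic in $z\neq0$. Writing $\Psi J\Psi^{-1}=g_0J+g_1\sigma_1+g_3\sigma_3$, we find from (21)

$$\partial_\xi g_0=-zg_1,\qquad \partial_\eta g_1=-z^{-1}g_0\cos\psi^{\rm s}.$$

Hence the integral around $z=0$,

$$G=\frac1{2\pi i}\oint g_0\,\frac{dz}z,\tag{22}$$

solves the linearized equation $G_{\xi\eta}=G\cos\psi^{\rm s}$.

On the line $\eta=\eta'$ the matrix $\Psi$ is entire in $z$ and commutes with $J$ at $z=0$. On the line $\xi=\xi'$ it is entire in $1/z$ and equals $1$ at $z=\infty$. So $G=1$ on both lines, *i.e.*, $G$ is the Riemann function. The solution of $h_{tt}-h_{xx}+h\cos\psi^{\rm s}=F$ with zero initial data is $\frac12\iint GF\,dx'dt'$, taken over the backward light cone.

*A bound for $G$.* Direct substitution, using (14), shows that the matrix $z+\lambda_jS(\alpha_j)$ maps solutions of (21) for $\psi_{j-1}$ to solutions for $\psi_j$. Let $D$ be the ordered product of these $n$ matrices. Then

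$$\Psi=D(\xi,\eta)\,\exp\!\big[\tfrac12(z\Delta\xi+\Delta\eta/z)\sigma_3\big]\,D(\xi',\eta')^{-1},$$

where $\Delta\xi=\xi-\xi'>0$ and $\Delta\eta=\eta-\eta'<0$ inside the cone. We have $|g_0|\le{\rm cond}\,\Psi$, where ${\rm cond}\,M$ is the product of the operator norms of $M$ and $M^{-1}$.

Each factor of $D$ is a normal matrix with eigenvalues $z\pm\lambda_j$. Whatever the value of $\alpha_j$,

$${\rm cond}\,[z+\lambda_jS(\alpha_j)]\le\coth\frac{|\ln(|z|/\lambda_j)|}2\le1+\frac2{|\ln(|z|/\lambda_j)|}.$$

Integrate in (22) over the circle $|z|=e^r\sqrt{-\Delta\eta/\Delta\xi}$. We can choose $|r|\le1/T$ so that $|\ln(|z|/\lambda_j)|\ge1/(nT)$ for all $j$, because $n$ open intervals of length $2/(nT)$ cannot cover a closed interval of length $2/T$.

On this circle at most two factors of $D$ have condition number above $1+4/\ell$, and none has it above $1+2nT$. Also $2\sqrt{-\Delta\xi\Delta\eta}\le T$, so

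$$|{\rm Re}\,(z\Delta\xi+\Delta\eta/z)|\le T\sinh(1/T)<2 .$$

Since $D$ enters $\Psi$ twice, we obtain

$$|G|\le CT^4 .\tag{23}$$

*The nonlinear estimate.* Let $h=\psi-\psi^{\rm s}$, and let $h_0$ solve the free wave equation with the same initial data, so that $|h_0|\le2T\delta$. Then $h-h_0$ has zero data and solves the linearized equation with a source bounded by $\delta+|h_0|+h^2/2$. The area of the cone is at most $T^2$. Therefore the supremum $m(t)$ of $|h|$ up to time $t$ obeys

$$m\le CT^6(T\delta+m^2).$$

The function $m(t)$ is continuous and $m(0)\le\delta$. If $T^{13}\delta$ is small enough, it follows that $m\le2CT^7\delta$ up to time $T$. Integrating $|h_{\xi\eta}|\le m+\delta$ along light rays gives (20).

### C. Collisions of $N$ kinks at small and large $R$

Put $\psi=\nu(\phi+2\pi)/2$. Equations (1), (2) and (5) give

$$\psi_{\xi\eta}=\sin\psi+O(d),\qquad V=\frac4{\nu^2}(1-\cos\psi)+O(d),\qquad \frac{p_R}2=\frac4{\nu^2}+O(d).\tag{24}$$

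As long as the derivatives of $\psi$ are bounded, each DSG density is thus $p_R/2$ times the corresponding sG density, up to $O(d)$.

In the next three steps we number the kinks from left to right; the order of their velocities is not used. To a kink of charge $q$ we assign the weights

$$\nu=1:\quad w_0=1,\ \ w_1=iqe^y;\qquad\qquad \nu=2:\quad w_0=1,\ \ w_1=2iqe^y\cosh R,\ \ w_2=-e^{2y}.$$

For $\nu=2$ their sum is $(1+iqe^{y+R})(1+iqe^{y-R})$. Let $\tau_0=\prod_j\sum_nw_n(y_j)$. By (3), the superposition (6) corresponds to $\psi=4\arg\tau_0$. This is exact for $\nu=2$. For $\nu=1$ it holds up to $O(R^2)$ in the norm $\|\cdot\|$, since (3) is even in $R$. We show that the evolution is described by

$$\hat\tau=\sum_{n_1,\dots,n_N=0}^{\nu}\ \prod_jw_{n_j}(y_j)\prod_{j<l}a_{jl}^{(n_j-\nu)n_l}.\tag{25}$$

Every term is the exponential of a linear function with bounded gradient. Estimates of individual terms therefore hold for their first derivatives too.

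*Initial data.* A term of $\hat\tau$ differs from the corresponding term of $\tau_0$ only if $n_j<\nu$ and $n_l>0$ for some $j<l$. The modulus of such a term, divided by $|\tau_0|$, is at most

$$C\min(1,e^{R-y_j})\min(1,e^{R+y_l}).$$

At $t=0$ this does not exceed $Ce^{2R-(x_l-x_j)}\le Ce^{-L}$, because $\gamma_j,\gamma_l\ge1$. Hence $\|\psi-4\arg\hat\tau\|\le Cd$ at $t=0$.

*Local form of $\hat\tau$.* For $\nu=1$, Eq. (25) is exactly of the form (13), with $n=N$.

For $\nu=2$, fix a point $(x,t)$ and put $Z(y)=1+e^{R+y}+e^{2y}$. For each $j$, discard the terms with $n_j=2$ if $y_j\le0$, and the terms with $n_j=0$ if $y_j>0$. The discarded terms are at most $Ce^{-R}\prod_jZ(y_j)$.

Each $n_j$ now takes two consecutive values, and the ratio of the two weights is an imaginary constant times $e^{y_j}$. The remaining sum is therefore an $N$-soliton function (13) with velocities $v_j$, multiplied by a positive function and a power of $i$. By (19) its modulus is at least $c\prod_jZ(y_j)$. This has two consequences:

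- $|\hat\tau|\ge c\prod_jZ(y_j)$ everywhere.
- At each point, $4\arg\hat\tau$ (modulo $2\pi$) and its first derivatives agree up to $O(e^{-R})$ with those of some $N$-soliton solution with velocities $v_j$.

*An exact solution close to $\hat\tau$.* For $\nu=1$ take $\psi^{\rm s}=4\arg\hat\tau$. For $\nu=2$ define $\mu=O(e^{-R})$ by $\tanh\mu=1/\cosh R$. Let $\psi^{\rm s}$ be the $2N$-soliton solution with parameters $\lambda_je^{\pm\mu}$ and

$$e_{j\pm}=q_j\cosh R\;e^{Y_j\pm\tilde y_j\sinh\mu}\prod_{l<j}a_{lj}^{-2},\qquad Y_j=y_j\cosh\mu,\qquad \tilde y_j=\frac t{\gamma_j}-v_jy_j .$$

The coefficient $a$ for the two solitons of one pair is $\tanh^2\mu=1/\cosh^2R$. For solitons from different pairs it is $a_{jl}+O(\mu)$. So, apart from constant factors $1+O(\mu)$, the function $\tau$ of this solution is (25) with the replacements

$$w_1\to iq\cosh R\,\big(e^{Y+\tilde y\sinh\mu}+e^{Y-\tilde y\sinh\mu}\big),\qquad w_2\to-e^{2Y}.$$

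Divide the new weights by $Z(Y)$ and the old ones by $Z(y)$; this does not affect the arguments. The function $e^{R+y}/Z$, and the first two derivatives of $1/Z$, $e^{R+y}/Z$ and $e^{2y}/Z$, are bounded by $C\min(1,e^{R-|y|})$. Also $|\tilde y|\le t+|y|$. Hence the normalized weights, and their first derivatives, differ by at most

$$C\mu\,(1+t+|y|)\,e^{2\mu(t+|y|)}\min(1,e^{R-|y|})\le C\mu\,(t+R).$$

Here we used that $\mu(T+R)$ is small by (9). The lower bound on $|\hat\tau|$ now gives $\|\psi^{\rm s}-4\arg\hat\tau\|\le C(1+t)d$.

*End of the proof.* For both values of $\nu$ the stability estimate applies, with $\delta=Cd$ and with $\ell$ fixed by the velocities. Thus

$$\big\|\tfrac\nu2(\phi+2\pi)-4\arg\hat\tau\big\|\le CT^8d,\qquad 0\le t\le T,\tag{26}$$

uniformly in the charges and positions. Together with the local form of $\hat\tau$, Eq. (24) and Sect. III A, this proves all the upper bounds in (10) and (11).

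Now take alternating charges and the positions (12). For $t_0\ge C(L+R)$ these positions increase with $j$ and obey (7). For $\nu=2$ all $y_j=-R+O(1)$ are negative at the point $(0,t_0)$. So in both cases the terms retained there are those with $n_j\in\{0,1\}$, and they form the function (13) with

$$e_j=q_j(2\cosh R)^{\nu-1}e^{y_j}\prod_{l<j}a_{lj}^{-\nu}.$$

By (12), at $(0,t_0)$ these are precisely the values (18). This proves (10) and the equality in (11).

For the remaining lower bound in (11), apply the same construction to the $N-1$ kinks other than the slowest one, and send the slowest kink to $x=+\infty$. Its influence at $(0,t_0)$ vanishes in this limit, by the finite speed of propagation and continuous dependence on the data. Since $N-1$ and $N$ have opposite parities, we obtain $p_R(\Gamma-\gamma_*)^2$ for the other component. The main result is proved.

### D. Collisions of $N$ kinks at arbitrary $R$

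The next bound is not sharp, but it holds for all $R$, all velocities and all times, including after the formation of bions. Put

$$\rho=\min\Big(\tanh^2R,\ \frac1{\cosh^2R}\Big),\qquad \kappa=\begin{cases}1/2,&R\le\operatorname{arsinh}1,\\ 1,&R>\operatorname{arsinh}1.\end{cases}$$

Let $E$ be the total energy. The quantity $P=\int(\frac12\phi_\xi^2+V)\,dx$ is also conserved, because $\partial_\eta(\phi_\xi^2/2)=\partial_\xi V$. Finally, let $Q_0=32E+4\int\phi_{\xi x}^2(x,0)\,dx$.

**Upper bound.** *For any initial data (6) and all $x$ and $t\ge0$,*

$$|\phi_\xi|\le\frac38\kappa P+\Big(\frac{3Q_0}2\Big)^{1/3}+\frac32\sqrt{\rho Pt}\,.\tag{27}$$

*The same holds with $\xi$ replaced by $\eta$ here and in the definitions of $P$ and $Q_0$.*

The proof uses the first higher conservation law of the sG equation, see, *e.g.*, Ref. [23]. For Eq. (2) it acquires a source:

$$\partial_\eta\big(\phi_{\xi\xi}^2-\tfrac14\kappa^2\phi_\xi^4\big)=\partial_\xi\big(V''\phi_\xi^2\big)-(V'''+\kappa^2V')\,\phi_\xi^3 .$$

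Our choice of $\kappa$ removes one harmonic from $V'''+\kappa^2V'$, and the other has amplitude $3\kappa\rho/2$. Let $m$ be the maximum of $|\phi_\xi|$ up to time $t$. Since $\int\phi_\xi^2dx\le2P$, on this time interval

$$\Big|\frac{dH}{dt}\Big|\le3\kappa\rho Pm,\qquad H=\int\big(\phi_{\xi\xi}^2-\tfrac14\kappa^2\phi_\xi^4+V''\phi_\xi^2\big)dx .$$

Put $Q=\int(4\phi_{\xi x}^2-\frac14\kappa^2\phi_\xi^4)\,dx$. Substituting $\phi_{\xi\xi}=2\phi_{\xi x}-V'$ and integrating by parts gives

$$|H-Q|=\Big|\int\big[V''(3\phi_\xi^2+2\phi_\xi\phi_\eta)+V'^2\big]dx\Big|\le16E .$$

Hence $Q\le Q_0+3\kappa\rho Pmt$.

At the moment when the maximum is reached, $|\phi_\xi|$ rises from $0$ to $m$ and returns to $0$ as $x$ runs over the line. At that moment

$$Q+\frac{\kappa^2m^2}4\int\phi_\xi^2\,dx\ \ge\ 2\kappa\int|\phi_{\xi x}|\,|\phi_\xi|\sqrt{m^2-\phi_\xi^2}\,dx\ \ge\ \frac43\kappa m^3 .$$

With $s=m-3\kappa P/8$, the two inequalities give $m^2s\le\frac32Q_0+\frac94\rho Pmt$. If $s>0$, then $s\le m$ implies $s^2\le3Q_0/(2s)+9\rho Pt/4$. This proves (27).

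For well separated kinks with speeds bounded away from $1$, both $P\simeq M_{\rm K}A$ and $Q_0$ are $O(N)$. So at every $R$

$$\varepsilon=O(N^2+\rho Nt),\tag{28}$$

and the density cannot grow faster than $N^2$ during times of order $N/\rho$. At $R=0$ the first term in (27) is $6A$, while the sharp value is $4A$.

### E. Fast collisions of two and three kinks

Finally, consider the symmetric initial conditions of Ref. [17]. Two solitons start from $\mp x_0$ with velocities $\pm v$, and in the three-kink case an antikink rests at the origin. Put $\vartheta_\pm=\gamma(vt\pm x-x_0)$. Up to an overall sign, the two superpositions are

$$\Phi=\phi_{\rm k}(\vartheta_+)+\phi_{\rm k}(\vartheta_-)+2\pi,\qquad \Phi=\phi_{\rm k}(\vartheta_+)-\phi_{\rm k}(\vartheta_-)-\phi_{\rm k}(x).$$

The slope $\phi_{\rm k}'$ takes its maximal value $\sqrt{2p_R}$ at $\pm y_0$, where $y_0=0$ for $R\le\operatorname{arsinh}1$ and $\cosh y_0=\sinh R$ otherwise. Define

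$$I(y,y')=-\int_{-\infty}^{y'}\big[V'(\phi_{\rm k}(y)+\phi_{\rm k}(s)+2\pi)-V'(\phi_{\rm k}(y))\big]ds .$$

**Fast collisions.** *Fix any $R$ and $T>x_0>0$, and let $\gamma\to\infty$. For two kinks the maximum of $\varepsilon$ over $x$ and $0\le t\le T$ is*

$$(4\gamma^2-2)p_R+\max_{y,y'=\pm y_0}\Big\{\sqrt{\frac{p_R}2}\,\big[I(y,y')+I(y',y)\big]+V\big(\phi_{\rm k}(y)+\phi_{\rm k}(y')+2\pi\big)\Big\}+o(1).\tag{29}$$

*For three kinks it is*

$$4\gamma^2p_R+\gamma\Big[\sqrt{8p_R}\,\max_\pm I(\pm y_0,0)+O(e^{-x_0})+o(1)\Big],\tag{30}$$

*where the constant in $O(e^{-x_0})$ depends only on $R$.*

As in Ref. [11], we expand around the superposition. Let $h=\phi-\Phi$ and $F=V'(\Phi)-\Phi_{\xi\eta}$, so that $|h_{\xi\eta}-F|\le|h|$. For two kinks $F=f(\vartheta_+,\vartheta_-)$, where

$$f(y,y')=V'(\phi_{\rm k}(y)+\phi_{\rm k}(y')+2\pi)-V'(\phi_{\rm k}(y))-V'(\phi_{\rm k}(y')).$$

This expression vanishes when either kink field takes a vacuum value, so $f=O(e^{-|y|-|y'|})$. For three kinks $F$ is bounded by the sum of three such pair terms.

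Thus $\iint|F|\,dx\,dt$ is $O(\gamma^{-2})$ for two kinks and $O(\gamma^{-1})$ for three. By d'Alembert's formula and Gronwall's inequality, $\sup|h|$ has the same order. Moreover,

$$h_\xi=-\int F\,dt+O(\sup|h|),$$

where the integral runs along the ray $\xi={\rm const}$.

Put $\Lambda=\gamma(1+v)$, so that $\Lambda^2=4\gamma^2-2+O(\gamma^{-2})$. Since $F$ is bounded, $\phi_\xi=\Lambda\phi_{\rm k}'(\vartheta_+)+O(1)$ everywhere. By reflection symmetry, $|\phi_\eta|$ is obtained from $|\phi_\xi|$ by the substitution $x\to-x$, which interchanges $\vartheta_+$ and $\vartheta_-$. So, at the points where $\varepsilon$ is maximal, both $\vartheta_\pm$ approach the set $\{\pm y_0\}$. It suffices to refine the expansion for bounded $\vartheta_\pm$.

Along the ray $d\vartheta_+/dt=-1/\Lambda$ and $d\vartheta_-/dt=\Lambda$. Note also that

$$-\int_{-\infty}^{y'}f(y,s)\,ds=I(y,y')+\phi_{\rm k}'(y').$$

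For two kinks $\Phi_\xi=\Lambda\phi_{\rm k}'(\vartheta_+)-\Lambda^{-1}\phi_{\rm k}'(\vartheta_-)$. Taking $\vartheta_-$ as the integration variable, we get

$$\phi_\xi=\Lambda\phi_{\rm k}'(\vartheta_+)+\Lambda^{-1}I(\vartheta_+,\vartheta_-)+O(\Lambda^{-2}).$$

For three kinks the ray runs from $x=x_0+O(\Lambda^{-1})$ to $x=O(\Lambda^{-1})$. Replacing $\phi_{\rm k}(\vartheta_-)$ by $-2\pi$ on it changes the integral by $O(\Lambda^{-1})$ and turns $F$ into $f(\vartheta_+,-x)$. At the end point $\Phi_\xi=\Lambda\phi_{\rm k}'(\vartheta_+)-\phi_{\rm k}'(0)+O(\Lambda^{-1})$. Hence

$$\phi_\xi=\Lambda\phi_{\rm k}'(\vartheta_+)+I(\vartheta_+,0)+O(e^{-x_0})+O(\Lambda^{-1}).$$

Insert these expansions into (4). The term of order $\Lambda^2$ is at most $\Lambda^2p_R$, with equality when $\vartheta_+,\vartheta_-\in\{\pm y_0\}$. The next term is continuous in $\vartheta_\pm$. This proves (29) and (30).

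The integrals are elementary. We have $V'(\phi_{\rm k})=\phi_{\rm k}''$ and

$$\int_{-\infty}^y\sin\frac{\phi_{\rm k}}2\,ds=-2\coth R\,\arctan\frac{\sinh R}{\cosh y}.$$

For $R\le\operatorname{arsinh}1$, the identity $V'(\phi+2\pi)=V'(\phi)+4\sin(\phi/2)/\cosh^2R$ gives

$$I(0,0)=\frac4{\cosh R}\Big(\frac{2\arctan\sinh R}{\sinh R}-1\Big).$$

With the errors stated above, (29) and (30) then become

$$\max\varepsilon\simeq\frac{32}{\cosh^2R}\Big[\gamma^2-1+\frac{\arctan\sinh R}{\sinh R}\Big]\qquad\text{(two kinks)},\tag{31}$$

$$\max\varepsilon\simeq\frac{32}{\cosh^2R}\Big[\gamma^2+\gamma\Big(\frac{2\arctan\sinh R}{\sinh R}-1\Big)\Big]\qquad\text{(three kinks)}.\tag{32}$$

For $R>\operatorname{arsinh}1$ put $b=\cos(\phi_{\rm k}(y_0)/2)=1/\sinh^2R$. The addition formulas for the sine give

$$I(\pm y_0,y)=(1-2b^2)\phi_{\rm k}'(y)+4b(2b-1)\coth R\,\arctan\frac{\sinh R}{\cosh y}\mp\frac{2\sqrt{1-b^2}}{\cosh^2R}\,[\mathcal J(y)+\mathcal J(\infty)],$$

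where $\mathcal J(y)=\int_0^y[\cos\phi_{\rm k}+\cos(\phi_{\rm k}/2)]\,ds$. Integrating in the variable $\tanh s$, we find

$$\mathcal J(y)=\frac{2\cosh R\,(1+\cosh^2R)}{\sinh^3R}\operatorname{artanh}(\tanh R\tanh y)-\frac{4\coth^2R\,\tanh y}{\cosh^2R-\sinh^2R\tanh^2y}.$$

## IV. Discussion and conclusion

We have obtained

- (a) the maximal energy density (10) and the optimal initial positions (12) for any number of kinks, at small and at large $R$;
- (b) the upper bound (27) for any number of kinks and any $R$;
- (c) the $R$-dependences (29) and (30) for fast collisions of two and three kinks.

*Slow kinks.* Let $d\to0$ first, and then $v_j\to0$. Equations (10) and (11) give the following limits.

| Maximal density | $R\to0$ | $R\to\infty$ |
|---|---|---|
| total, even $N$ | $8N^2$ | $2N^2$ |
| total, odd $N$ | $8(N^2+1)$ | $2(N^2+1)$ |
| kinetic (even $N$), gradient (odd $N$) | $8N^2$ | $2N^2$ |
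| gradient (even $N$), kinetic (odd $N$) | $8(N-1)^2$ | $2(N-1)^2$ |

For four kinks, the case left open in Ref. [17], the total densities are $128$ and $32$. At large $R$ the configuration contains $2N$ subkinks, yet the result is that for $N$ solitons. The two subkinks of each kink stay far apart, so only one of them can take part in a collision at a given point.

*The sine-Gordon model.* The sharp inequality (17) holds at all times. It proves the law of Ref. [12] for every $N$ and extends it to arbitrary velocities. For five kinks with velocities $0$, $\pm0.025$, $\pm0.05$ and $x_2=-12$, Eq. (12) with $\nu=1$ gives $x_1\approx-24.39$. The value fitted numerically in Ref. [12] is $-24.38$.

For the smaller of the two components, Ref. [13] reports $5,10,17,25,33$ at $N=3,\dots,7$, in collisions tuned to maximize the total density. The suprema over all collisions of slow kinks are larger: $8,18,32,50,72$.

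*Intermediate $R$.* For one kink the leading term of (10) is exact at every $R$. It also gives the correct $\gamma^2$ term in (29) and (30). Equations (31) and (32) show explicitly how non-integrability changes the next term.

The following questions remain open.

- The constants in the main result have not been evaluated, and they are not uniform as two velocities approach each other. For slow kinks at intermediate $R$, where Ref. [17] found irregular dependences associated with bions, we have only the bound (27).
- Equation (10) is proved only for the times (9). It would be interesting to know whether, at large $R$ and velocities of order $e^{-R}$, all $2N$ subkinks can meet at a later time and produce a density close to $8N^2$.

## References

1. N. Manton and P. Sutcliffe, *Topological Solitons* (Cambridge University Press, 2004).
2. T. I. Belova and A. E. Kudryavtsev, Phys. Usp. **40**, 359 (1997).
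3. D. K. Campbell, M. Peyrard, and P. Sodano, Physica D **19**, 165 (1986).
4. V. A. Gani and A. E. Kudryavtsev, Phys. Rev. E **60**, 3305 (1999).
5. V. A. Gani, A. Moradi Marjaneh, A. Askari, E. Belendryasova, and D. Saadatmand, Eur. Phys. J. C **78**, 345 (2018).
6. F. C. Simas, F. C. Lima, K. Z. Nobrega, and A. R. Gomes, JHEP **12** (2020) 143.
7. J. G. F. Campos and A. Mohammadi, JHEP **09** (2021) 067.
8. J. P. Keener and D. W. McLaughlin, J. Math. Phys. **18**, 2008 (1977).
9. D. W. McLaughlin and A. C. Scott, Phys. Rev. A **18**, 1652 (1978).
10. Yu. S. Kivshar and B. A. Malomed, Rev. Mod. Phys. **61**, 763 (1989).
11. M. A. Amin, E. A. Lim, and I-S. Yang, Phys. Rev. Lett. **111**, 224101 (2013), arXiv:1308.0605.
12. D. Saadatmand, S. V. Dmitriev, and P. G. Kevrekidis, Phys. Rev. D **92**, 056005 (2015), arXiv:1506.01389.
13. A. Moradi Marjaneh, A. Askari, D. Saadatmand, and S. V. Dmitriev, Eur. Phys. J. B **91**, 22 (2018), arXiv:1710.10159.
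14. A. Moradi Marjaneh, D. Saadatmand, K. Zhou, S. V. Dmitriev, and M. E. Zomorrodian, Commun. Nonlinear Sci. Numer. Simul. **49**, 30 (2017).
15. A. Moradi Marjaneh, V. A. Gani, D. Saadatmand, S. V. Dmitriev, and K. Javidan, JHEP **07** (2017) 028.
16. M. Mohammadi, F. Eizadbaksh, and V. Bagheri, arXiv:2607.08752.
17. V. A. Gani, A. Moradi Marjaneh, and D. Saadatmand, *Multi-kink scattering in the double sine-Gordon model*, arXiv:1901.07966.
18. A. V. Slunyaev and E. N. Pelinovsky, Phys. Rev. Lett. **117**, 214501 (2016).
19. O. C. Wright III, *Maximal densities of finite-gap solutions of the sine-Gordon equation*, arXiv:2607.03555.
20. R. Hirota, J. Phys. Soc. Jpn. **33**, 1459 (1972).
21. V. B. Matveev and M. A. Salle, *Darboux Transformations and Solitons* (Springer, 1991).
22. M. J. Ablowitz, D. J. Kaup, A. C. Newell, and H. Segur, Phys. Rev. Lett. **30**, 1262 (1973).
23. R. K. Dodd and R. K. Bullough, Proc. R. Soc. Lond. A **352**, 481 (1977).
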